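\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\bV}{\mathbb V}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\Oo}{\mathcal O}
\newcommand{\fz}{\mathfrak z}
\newcommand{\kb}{{\bar\kappa}}
\newcommand{\OFb}{O_{\breve F}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Den}{\mathrm{Den}}
\newcommand{\pDen}{\partial\mathrm{Den}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Pint}{\mathrm{Pint}}
\newcommand{\dt}{\otimes^{\mathbb L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
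\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Kudla--Rapoport conjecture for Kr\"amer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Kudla--Rapoport conjecture for Kr\"amer models, a theorem of He, Li, Shi and Yang. On the analytic side, one Lagrange interpolation removes the correction terms and reduces the modified derived local density to a classical count of isometries over a finite field. On the geometric side, two linear relations coming from curves in the special fiber determine all intersection numbers from those of rank one. The proof uses neither quasi-canonical liftings nor the known cases of rank two.
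\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Kudla's arithmetic Siegel--Weil formula \cite{Ku} predicts that central derivatives of Eisenstein series compute intersection numbers of special cycles. For unitary groups at an inert place, its local form was conjectured by Kudla--Rapoport \cite{KR} and proved by Li--Zhang \cite{LZ1}. Luo \cite{Luo} has since treated all maximal parahoric levels at inert places by a global method.

At a ramified place with unimodular level one works on the Kr\"amer model \cite{Kr}, whose bad reduction forces correction terms on the analytic side. The case of rank two is due to Shi \cite{Shi} and He--Shi--Yang \cite{HSY1}. He--Shi--Yang \cite{HSY2} stated the general conjecture and proved it in rank three. The general case is the main theorem of He--Li--Shi--Yang \cite{HLSY}, and Chi \cite{Chi} has applied it to the arithmetic inner product formula. We know of no other proof in general rank. The purpose of this paper is to give a simpler one.

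\subsection{Kudla--Rapoport conjecture for Kr\"amer models}
Let $F/F_0$ be a ramified quadratic extension of $p$-adic fields, with $p$ odd and residue field $\kappa=\mathbb F_q$. Choose a uniformizer $\pi$ of $F$ with $\bar\pi=-\pi$, and put $\pi_0=\pi^2$. Let $\cN$ be the Kr\"amer model of signature $(1,n-1)$, and $\bV$ its $n$-dimensional hermitian space of special quasi-homomorphisms. Each nonzero $x\in\bV$ defines a divisor $\cZ(x)$ on $\cN$ (\S\ref{ss:RZ}). We write $\epsilon=\chi(\bV)$ for the sign of $\bV$; see \S\ref{ss:notation} for the notation on lattices.

\begin{definition}
The \emph{arithmetic intersection number} of a lattice $L\subset\bV$ with basis $x_1,\dots,x_n$ is
\[
\Int(L)=\chi(\cN,\Oo_{\cZ(x_1)}\dt\cdots\dt\Oo_{\cZ(x_n)}).
\]
It does not depend on the basis, by Howard \cite{Ho}.
\end{definition}

Let $\cH$ and $\cH^\vee$ be the groups of hermitian $n\times n$ matrices with entries in $O_F$ and in $\pi^{-1}O_F$ respectively. Let $T$ be a Gram matrix of $L$, and let $T(\mathbf x)$ denote the Gram matrix of an $n$-tuple $\mathbf x$. For a lattice $M$ with $(M,M)\subset\pi^{-1}O_F$, the local density is
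\[
\Den(M,L)=\lim_{d\to\infty}q^{dn^2}\vol\{\mathbf x\in M^n: T(\mathbf x)\in T+\pi_0^d\cH^\vee\},\qquad \vol(M^n)=1 .
\]
The polynomial $\Den(M,L,X)$ is defined by $\Den(M,L,q^{-2k})=\Den(M\oplus H^k,L)$. For a vertex lattice $\Lambda_{2j}\subset\bV$ of type $2j$, put
\[
\Den'(L)=\frac{-2\frac{d}{dX}\big|_{X=1}\Den(I_n^{-\epsilon},L,X)}{\Den(I_n^{-\epsilon},I_n^{-\epsilon})},\qquad
\Den_{2j}(L)=\frac{\Den(\Lambda_{2j}^\sharp,L)}{\Den(\Lambda_{2j}^\sharp,\Lambda_{2j}^\sharp)} .
\]

\begin{definition}
Let $t_{\max}$ be the largest type of a vertex lattice in $\bV$. The \emph{modified derived local density} is
\[
\pDen(L)=\Den'(L)+\sum_{j=1}^{t_{\max}/2}c_{2j}\Den_{2j}(L),
\]
where the constants $c_{2j}$ are the unique solution of the unitriangular system
\begin{equation}\label{eq:system}
\pDen(\Lambda_{2i}^\sharp)=0,\qquad 1\le i\le t_{\max}/2 .
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{HLSY}}]\label{thm:main}
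For every lattice $L\subset \bV$ of rank $n$, we have $\Int(L)=\pDen(L)$.
\end{theorem}

\subsection{Strategy and novelty of the proof}
Let $\nu(L)$ be the number of unimodular lattices in $L_F$ containing $L$. Put $w(L)=0$ if $L$ is not integral, $w(L)=\frac12$ if $L$ is unimodular, and
\begin{equation}\label{eq:w}
w(L)=\bigl(1-\eta(L_+)q^{t/2}\bigr)\prod_{0<l<t/2}(1-q^{2l})
\end{equation}
if $L$ is integral of type $t>0$. We prove the two identities
\begin{equation}\label{eq:both}
\Int(L)+\frac{(-1)^n}2\nu(L)\;=\sum_{L\subset L'\subset\bV}w(L')\;=\;\pDen(L)+\frac{(-1)^n}2\nu(L).
\end{equation}

The second identity is equivalent to \cite[Theorem 7.1]{HLSY}. Its proof there takes up \S\S6--7 and rests on a series of $q$-polynomial identities. We observe instead that the Gauss integrals of $H$ and of the unimodular hyperbolic plane differ by a factor $q^{-r}$ with $0\le r\le n$. All the correction terms are therefore values of a single polynomial of degree at most $n$, and interpolation lets us replace $H$ by the unimodular plane (\S\ref{sec:analytic}).

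For the first identity, write its left side as $\sum_{L'\supset L}\Pint(L')$. We show that $\Pint$ is unchanged by adding a unimodular summand, and that it satisfies two linear relations (Corollaries \ref{cor:R1} and \ref{cor:R2}). The first comes from translation invariance, and the second from an Euler class computation over a curve. Together they determine $\Pint$ from its values in rank one (\S\ref{sec:proof}). In particular, rank two is a consequence of the relations, including those in ranks three and four. We never compute an intersection number with a horizontal curve, so the calculations of \cite{Shi,HSY1}, on which \cite{HLSY} depends, are not needed.

Several ideas come from earlier work. Varying one vector against a fixed lattice of corank one is the method of \cite{LZ1}. The sum in Corollary \ref{cor:R1} is the partial Fourier transform of \cite{LZ2,HLSY}, and the observation that translation invariance controls it is due to \cite{HLSY}. Proposition \ref{prop:wR1} is the identity of \cite[\S8]{HLSY}. We keep the division into three cases used there, and replace the inductive count by a direct one. Primitive densities go back to Kitaoka (see \cite{Ki,CY}), and their geometric counterparts are the difference cycles of \cite{Te,HSY2}. Relation \eqref{eq:euler} is an analogue of the value at the origin of the local modularity in \cite{LZ1}. Its proof treats special cycles as Frobenius fixed loci, as is done for shtukas in \cite{FYZ}. Finally, a fact related to our interpolation, that the Siegel--Weil section of a vertex lattice is determined by $n+1$ values, is used in \cite{HLSYZ} to prove functional equations.

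\subsection{Notation and terminology}\label{ss:notation}
\begin{itemize}
\item A lattice is a nondegenerate hermitian $O_F$-lattice, and direct sums of lattices are orthogonal. We put $L_F=L\otimes_{O_F}F$, write $L^\sharp\subset L_F$ for the hermitian dual, and use $\la\cdots\ra$ for the $O_F$-span. The lattice $L$ is \emph{integral} if $L\subset L^\sharp$, and \emph{unimodular} if $L=L^\sharp$.
\item We put $Q(x)=(x,x)$, and $\val(x)$ is the $\pi_0$-adic valuation of $Q(x)$.
\item Let $\chi$ be the quadratic character of $F/F_0$. For $L$ of rank $m$, put $\chi(L)=\chi((-1)^{m(m-1)/2}\det L)$. Put $\eta(L)=\chi(L)$ for $m$ even and $\eta(L)=0$ for $m$ odd. The zero lattice has $\eta=1$. The unimodular lattice of rank $m$ and sign $\pm1$ is denoted by $I_m^{\pm}$.
\item For odd $a$, let $H_a$ be the lattice with Gram matrix $\left(\begin{smallmatrix}0&\pi^a\\-\pi^a&0\end{smallmatrix}\right)$, and let $H=H_{-1}$. We say that $H_a$ has \emph{exponent} $a$, and that $\la x\ra$ has exponent $2\val(x)$. By Jacobowitz \cite{Ja}, every lattice is a direct sum of lines and planes $H_a$, and the sum of the summands of a given exponent is unique up to isometry.
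\item If $L$ is integral, then $\overline L=L/\pi L$ is a quadratic space over $\kappa$. The \emph{type} $t(L)$ is the dimension of its radical. We say that $L$ has \emph{full type} if $(L,L)\subset\pi O_F$. An integral $L$ is the sum of a unimodular lattice and a full type lattice $L_+$ of rank $t(L)$.
\item A \emph{vertex lattice} is a lattice $\Lambda\subset\bV$ of rank $n$ with $\pi\Lambda^\sharp\subset\Lambda\subset\Lambda^\sharp$. Its type is an even number $2m$, and $\Lambda^\sharp\cong H^m\oplus I_{n-2m}^\epsilon$. In particular $Q(\Lambda^\sharp)\subset O_{F_0}$.
\end{itemize}

\section{Kr\"amer models and special cycles}\label{sec:RZ}

The results of this section are essentially known; compare \cite[Appendix]{Ho}, \cite[\S\S2--4]{HSY2} and \cite[\S\S4--5]{LZ1}. We derive what we need from three basic facts.

\subsection{RZ spaces}\label{ss:RZ}
Let $\breve F$ be the completed maximal unramified extension of $F$. Consider triples $(X,\iota,\lambda)$, where $X$ is a strict formal $O_{F_0}$-module of dimension $n$ and relative height $2n$, $\iota$ is an $O_F$-action, and $\lambda$ is a principal polarization inducing the conjugation on $O_F$. Write $\Pi=\iota(\pi)$, and fix a supersingular triple $\bX$ over $\kb$. The formal scheme $\cN$ over $\Spf\OFb$ classifies such triples together with two further data:
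\begin{itemize}
\item an $O_F$-linear quasi-isogeny $\rho$ to $\bX$ modulo $\pi$, respecting the polarizations;
\item a local direct summand $\cF\subset\Lie X$ of rank $n-1$, with $\Pi=-\pi$ on $\cF$ and $\Pi=\pi$ on $\Lie X/\cF$.
\end{itemize}

Let $\bY$ be a triple of dimension one over $\kb$. Let $\cG$ be its canonical lifting with $\Pi=-\pi$ on $\Lie\cG$, and let $\bar\cG$ be $\cG$ with the conjugate action. The space $\bV=\Hom_{O_F}(\bY,\bX)\otimes\mathbb Q$ has the form $(x,y)=y^\dagger x$, where $\dagger$ is the adjoint for the polarizations. For a subset $L\subset \bV$, the cycle $\cZ(L)$ is the locus where all elements of $L$ lift to homomorphisms $\cG\to X$. It is empty unless $(L,L)\subset O_F$.

The framing object is $\bV\otimes_{O_F}\bY$ up to quasi-isogeny. Hence every hermitian space occurs as $\bV$, and $\Int(L)$ depends only on the isometry class of $L$.

Let $0\to\Fil X\to D(X)\to\Lie X\to0$ be the Hodge filtration, and let $\cF^\perp\subset\Fil X$ be the annihilator of $\cF$. We use the following results.
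\begin{enumerate}
\item[(F1)] (\cite{Kr}, \cite[Propositions 2.2, 3.3, 4.1, 4.3]{Ho}.) The space $\cN$ is flat and regular of dimension $n$, and $\cZ(x)$ is a Cartier divisor for $x\ne0$. The kernel $\cL$ of
\[
\Pi-\pi:\Lie X\longrightarrow(\Pi-\pi)D(X)/\cF^\perp
\]
is a line subbundle containing $(\Pi+\pi)\Lie X$. The normal bundle of $\cZ(x)$ is $\cL|_{\cZ(x)}$.
\item[(F2)] (\cite[Proposition 4.1 and \S6]{RTW}.) The Dieudonn\'e module of $z\in\cN(\kb)$ is a unimodular lattice $D_z\subset\bV\otimes_F\breve F$. Its Verschiebung is $\pi\tau^{-1}$, where $\tau$ is the Frobenius of $\breve F/F$. The set $D_z\cap\bV=\{x:z\in\cZ(x)\}$ is a vertex lattice. For each vertex lattice $\Lambda$, the scheme $\cZ(\Lambda)_\red$ is projective.
\item[(F3)] (\cite[Proposition 3.3]{Gr}.) If $n=1$, then $\cN=\Spf\OFb$, and $\Int(\la x\ra)=\val(x)+1$ for $\val(x)\ge0$.
\end{enumerate}
The paper \cite{RTW} concerns the space obtained by forgetting $\cF$, over which $\cN$ is projective. Both \cite{Ho} and \cite{RTW} are written for $F_0=\mathbb Q_p$. For general $F_0$ they are read with the relative Dieudonn\'e and Grothendieck--Messing theory of \cite{ACZ}, as is already necessary to state Theorem \ref{thm:main}.

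\subsection{Exceptional divisors}
Assume $n\geq2$ in this subsection and the next. The symbol $\Lambda_0$ always denotes a unimodular lattice of rank $n$ in $\bV$. Put $\Exc_{\Lambda_0}=\cZ(\Lambda_0)$. It is contained in $\cZ(x)$ if $x\in\Lambda_0$, and is disjoint from $\cZ(x)$ otherwise. Let $\Exc$ be the disjoint union of all the $\Exc_{\Lambda_0}$.

\begin{lemma}\label{lem:exc}
\leavevmode
\begin{enumerate}
\item $\Exc_{\Lambda_0}$ is a Cartier divisor isomorphic to $\mathbb P^{n-1}_\kb$.
\item If $\val(x_0)=0$, then $\cZ(x_0)=\cN'+\sum_{\Lambda_0\ni x_0}\Exc_{\Lambda_0}$, where $\cN'$ is the Kr\"amer model attached to $x_0^\perp$. For $y\perp x_0$, the divisor $\cZ(y)$ restricts to the special divisor of $y$ on $\cN'$.
\item The bundles $\cL$ and $\Oo(\Exc_{\Lambda_0})$ restrict to $\Oo(-1)$ and $\Oo(-2)$ on $\Exc_{\Lambda_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $\cZ(\Lambda_0)$ we have $X=\Lambda_0\otimes\cG$. The conditions on $\cF$ then say exactly that $\pi=0$, with $\cF$ an arbitrary hyperplane. The resulting $\mathbb P^{n-1}_\kb$ is Cartier because $\cN$ is regular.

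(2) We first check that $\Exc$ is the whole zero scheme of $\Pi+\pi$ on $\Lie X$. On that zero scheme we have $\pi=0$ and $\Fil X=\Pi D(X)$. A closed point $z$ of it satisfies $\tau D_z=D_z$, so it lies on some $\Exc_{\Lambda_0}$. Any $O_F$-linear map sends $\Pi D(\cG)$ into $\Pi D(X)$. By Grothendieck--Messing theory, $\Lambda_0$ therefore lifts to every infinitesimal neighborhood of $z$ in the zero scheme.

On $\cZ(x_0)$ we have $X=\cG\times X'$. Let $e$ generate $\Lie\cG$, and locally let $f$ be a surjective linear form on $\Lie X$ with kernel $\cF$. The locus $f(e)=0$ is $\cN'$, compatibly with special cycles. It is regular of dimension $n-1$, so $\cZ(x_0)=\cN'+E$ for an effective divisor $E$. The ideal of $E$ in $\Oo_{\cZ(x_0)}$ is the annihilator of $f(e)$.

For $v\in\Lie X$ we have $f(e)v-f(v)e\in\cF$, and hence $f(e)(\Pi+\pi)v=0$. Thus $\Pi+\pi$ vanishes on $E$, and $E\le\Exc$. Since $\cN'$ is flat, $E$ contains $\Exc_{\Lambda_0}$ exactly when $x_0\in\Lambda_0$.

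(3) On $\Exc_{\Lambda_0}$ the map $\Pi:\Lie X\to\Pi D(X)$ is bijective. Hence $\cL\cong\cF^\perp\cong(\Lie X/\cF)^\vee=\Oo(-1)$. Now take $x_0\in\Lambda_0$ in (2). The divisor $\cN'$ cuts out a hyperplane of $\Exc_{\Lambda_0}$, and $\Oo(\cZ(x_0))$ restricts to $\cL$. This gives the second assertion.
\end{proof}

\subsection{Horizontal and vertical part}
Let $L^\flat\subset\bV$ be an integral lattice of rank $n-1$, and put $Z=\cZ(L^\flat)$. Let $Z_{\mathscr H}\subset Z$ be defined by the ideal of $\pi$-power torsion.

\begin{lemma}\label{lem:structure}
\leavevmode
\begin{enumerate}
\item $Z_\red$ is the union of the $\cZ(\Lambda)_\red$ for the finitely many vertex lattices $\Lambda\supset L^\flat$. The special fiber of $Z$ is a proper scheme.
\item $Z_{\mathscr H}$ is reduced and finite over $\Spf\OFb$.
\item For an irreducible component $\Gamma$ of the finite $\OFb$-scheme $Z_{\mathscr H}$, the set $M_\Gamma=\{x:\Gamma\subset\cZ(x)\}$ is a lattice in $L^\flat_F$. It embeds isometrically in $I_n^{-\epsilon}$ with torsion-free quotient.
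\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be a complete discrete valuation ring with residue field $\kb$, and let $X/R$ come from a map $\Spf R\to Z$. Using adjoints, the orthogonal projection onto $L^\flat_F$ defines an idempotent quasi-endomorphism of $X$. It splits $X$ up to isogeny: split the generic fiber by an isogeny, and divide $X$ by the closure of the kernel. The complementary factor has dimension one and $O_F$-height one, with $\Pi=\pi$ on its Lie algebra. By Lubin--Tate theory we obtain an orthogonal decomposition up to isogeny
\begin{equation}\label{eq:split}
X\sim(L^\flat\otimes\cG_R)\times\bar\cG_R .
\end{equation}

(1) Let $\Lambda\supset L^\flat$ be a vertex lattice. A vector of $\Lambda^\sharp$ has integral norm and projects into $(L^\flat)^\sharp$, so its component on the line $(L^\flat_F)^\perp$ is bounded independently of $\Lambda$. There are thus finitely many $\Lambda$. By (F2), $Z_\red$ is as stated and is proper. In particular $Z$ is noetherian.

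Suppose that the ideal of $Z_\red$ is not nilpotent on the special fiber. Then it is not nilpotent in some complete local ring, so it survives under some map $\Spf R\to Z$ with $R=\kb[[s]]$. By \eqref{eq:split}, $X$ is isogenous to a constant group over $\Spec R$. By rigidity, $\rho$ extends to $\Spec R$. The map therefore comes from the reduced scheme $\Spec R$ and factors through $Z_\red$, a contradiction.

(2) Let $S$ be the complete local ring of $Z$ at a closed point. A maximal ideal of $S[1/\pi]$ comes from a map $S\to O_K$ with $K/\breve F$ finite. After scaling, a tangent vector there is a deformation over $O_K[\varepsilon]/(\varepsilon^2)$.

Invert $\pi$ and consider the Hodge filtration of this deformation. Its eigenspace $\Pi=\pi$ has rank $n-1$, so it is spanned by the images of $\Fil\cG$ under $L^\flat$. Its other eigenspace is the annihilator of this one. So the filtration is the constant lift, and $\cF=\ker(\Pi+\pi)$ is constant too. By Grothendieck--Messing theory the tangent vector is zero.

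It follows that $S[1/\pi]$ is a finite product of such fields $K$, and $S$ modulo torsion embeds in $\prod O_K$. Together with (1), this proves (2).

(3) Apply \eqref{eq:split} to the normalization $\Spf O_K$ of $\Gamma$. Over $O_K$ we have $\Hom_{O_F}(\cG,\bar\cG)=0$, so $M_\Gamma$ is a lattice in $L^\flat_F$. The module $\mathbb T=\Hom_{O_F}(T_p\cG,T_pX)$, with the form $y^\dagger x$, is unimodular of rank $n$ because the polarizations are principal. The lattice $M_\Gamma$ is saturated in $\mathbb T$, since a homomorphism that kills $\cG[\pi]$ generically kills it over $O_K$.

To find the sign of $\mathbb T$, compare the orthogonal complements of $L^\flat_F$ in $\mathbb T_F$ and in $\bV$. By \eqref{eq:split} they are the spaces of conjugate-linear elements in
\[
\End_{F_0}(T_p\cG\otimes\mathbb Q)\cong M_2(F_0)\qquad\text{and}\qquad\End_{O_{F_0}}(\bY)\otimes\mathbb Q .
\]
Both carry the form $c\cdot\mathrm{Nrd}$, where $c\in F_0^\times$ is the ratio of the induced polarization of $\bar\cG$ to that of $\cG$. A conjugate-linear $j\neq0$ has $\mathrm{Nrd}(j)=-j^2$, and $j^2$ is a norm from $F$ exactly when the algebra is split. The second algebra is a division algebra, so $\chi(\mathbb T)=-\epsilon$.
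\end{proof}

\begin{proposition}\label{prop:cycle}
Let $x_1,\dots,x_{n-1}$ be a basis of $L^\flat$. There is a $1$-cycle
\[
\fz(L^\flat)=\sum_\Gamma\Gamma+\sum_Cm_CC,
\]
where $\Gamma$ runs over the components of $Z_{\mathscr H}$ and $C$ over finitely many proper integral curves in $Z_\red$, such that
\[
\chi(\cN,\Oo_{\cZ(x_1)}\dt\cdots\dt\Oo_{\cZ(x_{n-1})}\dt\Oo_E)=\fz(L^\flat)\cdot E
\]
for every effective Cartier divisor $E$ containing no $\Gamma$.
\end{proposition}

\begin{proof}
Work in a noetherian open neighborhood of $Z$. The dimension of a coherent sheaf will mean the largest dimension of its completed stalks at closed points. Put $\xi=1-[\cL^{-1}]$. We claim that, in the Grothendieck group of coherent sheaves on $\cZ(x_1)\cap\dots\cap\cZ(x_i)$, the derived product of the first $i$ factors is a combination of classes
\[
\xi^k[\cM],\qquad k\geq0,\quad\dim\cM\le n-i+k .
\]
This is clear for $i=0$. Let $\mathcal I$ be the ideal of $\cZ(x_{i+1})$. Each $\cM$ has a finite filtration whose quotients are either killed by $\mathcal I$ or free of $\mathcal I$-torsion. On the first kind, the derived product with $\Oo_{\cZ(x_{i+1})}$ is multiplication by $\xi$, by (F1). On the second kind, it is reduction modulo $\mathcal I$, which lowers the dimension. The claim follows by induction.

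Take $i=n-1$. By Lemma \ref{lem:structure}, a coherent sheaf on $Z$ is an iterated extension of sheaves on $Z_\red$ and on $Z_{\mathscr H}$. On the scheme $Z_\red$, multiplication by $\xi$ lowers the dimension filtration. On $Z_{\mathscr H}$ it is zero. So the product is a combination of the $[\Oo_\Gamma]$, of classes $[\Oo_C]$, and of closed points. Closed points contribute nothing to the Euler characteristic against $\Oo_E$.

At the generic point of $\Gamma$, the $n-1$ local equations generate the maximal ideal of a regular local ring of dimension $n-1$, by Lemma \ref{lem:structure}(2). Hence $\Gamma$ has coefficient one.
\end{proof}

\subsection{A geometric cancellation law}
For $L$ of rank $n\ge1$, put $\Int^\circ(L)=\Int(L)+\frac{(-1)^n}2\nu(L)$. Define the \emph{primitive intersection numbers} by
\[
\Int^\circ(L)=\sum_{L\subset L'\subset L_F}\Pint(L'),\qquad \Pint(L')=0\ \text{ for nonintegral }L' .
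\]
They depend only on isometry classes. Put also
\[
\cZ^\circ(x)=\cZ(x)-\frac12\sum_{\Lambda_0\ni x}\Exc_{\Lambda_0}.
\]
By Lemma \ref{lem:exc}(3), the number $\fz(L^\flat)\cdot\Exc_{\Lambda_0}$ is $(-1)^{n-1}$ if $L^\flat\subset\Lambda_0$. It is zero otherwise. Therefore
\begin{equation}\label{eq:intcirc}
\Int^\circ(L^\flat+\la x\ra)=\fz(L^\flat)\cdot\cZ^\circ(x),\qquad x\in\bV\setminus L^\flat_F .
\end{equation}

\begin{proposition}\label{prop:cancel}
Let $L^\flat$ be an integral lattice of positive rank, and let $\val(x_0)=0$. Then $\Pint(L^\flat\oplus\la x_0\ra)=\Pint(L^\flat)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:exc}(2) we have $\cZ^\circ(x_0)=\cN'+\frac12\sum_{\Lambda_0\ni x_0}\Exc_{\Lambda_0}$. Hence \eqref{eq:intcirc} gives
\[
\Int^\circ(L^\flat\oplus\la x_0\ra)=\Int(L^\flat)+\tfrac12(-1)^{n-1}\nu(L^\flat)=\Int^\circ(L^\flat).
\]
Every integral lattice containing $x_0$ has $\la x_0\ra$ as a summand. The result follows by M\"obius inversion.
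\end{proof}

\section{Linear relations: the geometric side}\label{sec:geometric}

\subsection{Curves in the special fiber}
Throughout this section $n\ge2$.

\begin{theorem}\label{thm:curve}
Let $\Lambda$ be a vertex lattice of type $2m$, and let $C\subset\cZ(\Lambda)_\red$ be a proper integral curve. Then $\phi_C(x)=C\cdot\cZ^\circ(x)$ extends to a $\Lambda$-invariant function on $\bV$ supported on $\Lambda^\sharp$, and
\begin{equation}\label{eq:euler}
\sum_{x\in\Lambda^\sharp/\Lambda}\phi_C(x)=-q^m\phi_C(0).
\end{equation}
\end{theorem}

\begin{proof}
Replace $C$ by its normalization; intersections with $C$ then mean pullbacks. If $\cZ(x)$ meets $C$, then $x\in\Lambda^\sharp$. If $\Exc_{\Lambda_0}$ meets $C$, then $\Lambda\subset\Lambda_0\subset\Lambda^\sharp$. The subscheme $C\cap\cZ(x)$ depends only on $x$ modulo $\Lambda$. The number $C\cdot\cZ(x)$ is its length when it is finite, and is $\deg\cL|_C$ otherwise. This proves the first assertion.

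If $C$ lies in $\Exc$, then $\phi_C=0$ by Lemma \ref{lem:exc}(3). Assume from now on that it does not. Give $V=\Lambda^\sharp/\Lambda$ the symplectic form $\pi(x,y)\bmod\pi$. After trivializing $\Lie\bY$, we have a map of vector bundles
\[
\theta:V\otimes_\kappa\Oo_C\longrightarrow\Lie X,\qquad x\longmapsto\Lie(\pi x).
\]
Its fiber at $z$ is induced by $\pi:\Lambda^\sharp\otimes\OFb\to D_z/\pi\tau^{-1}D_z$. The kernel of this fiber is the Lagrangian $\tau^{-1}D_z/(\Lambda\otimes\OFb)$. So $\theta$ has constant rank, and $U=\ker\theta$ is a Lagrangian subbundle.

We claim that, as schemes,
\begin{equation}\label{eq:locus}
C\cap\cZ(x)=\{x\in U\}\qquad(x\in V).
\end{equation}
Indeed, $x$ is a homomorphism exactly where $\pi x$ kills $\bY[\pi]$, which is the kernel of the $q$-Frobenius. This forces $\Lie(\pi x)=0$. Conversely, a homomorphism of strict $O_{F_0}$-modules with zero derivative factors through the $p$-Frobenius. Suppose that it factors through the $p^i$-Frobenius with $p\leq p^i<q$. The derivative of the induced map intertwines the distinct characters $\zeta^{p^i}$ and $\zeta$ of $\kappa^\times$, so it is again zero. The homomorphism therefore factors through the $q$-Frobenius, which proves \eqref{eq:locus}.

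Let $U'\subset V\otimes\Oo_C$ be the pullback of $U$ by the $q$-Frobenius of $C$. It has degree $q\deg U$ and fibers $D_z/(\Lambda\otimes\OFb)$. Thus $\theta(U'_z)=\Pi\Lie X_z$, which lies in $\cL_z$ and is nonzero outside $\Exc$. So $\cL$ lies in the subbundle $\mathrm{im}\,\theta$. The bundle $U^+=\theta^{-1}(\cL)$ has rank $m+1$ and contains both $U$ and $U'$. Put
\[
d=\deg(U^+/U)=\deg\cL|_C,\qquad d'=\deg(U^+/U').
\]

The Frobenius fixed scheme of the Lagrangian Grassmannian is the reduced set of subspaces $\Lambda_0/\Lambda$. By \eqref{eq:locus}, the scheme $C\cap\Exc$ is therefore the locus $U=U'$. This is the zero scheme of the map of line bundles $U'/(U^+)^\perp\to U^+/U$, whose source is dual to $U^+/U'$. Hence
\begin{equation}\label{eq:degexc}
C\cdot\Exc=d+d'.
\end{equation}

Now let $P$ be the bundle of lines in $U\oplus\Oo_C$. Write $(v:t)$ for its homogeneous coordinates and $h=c_1(\Oo_P(1))$, so that $h^{m+1}=-\deg U$. Let $v^{(q)}\in U'$ be the image of $v$ under Frobenius, and consider the section
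\[
s=t^{q-1}v-v^{(q)}\quad\text{of}\quad U^+\otimes\Oo_P(q).
\]
It has no zero with $t=0$. Where $t=1$, the equation $v=v^{(q)}$ says that $v\in V$. By \eqref{eq:locus}, the zero scheme of $s$ is thus $\bigsqcup_{x\in V}C\cap\cZ(x)$.

A finite piece of this zero scheme contributes its length to the top Chern class. A piece equal to $C$ has normal bundle $U$, on which $ds$ is the inclusion $U\subset U^+$. By the excess intersection formula \cite[Theorem 6.3 and \S14.1]{Fu}, it contributes $d$. In both cases the contribution is $C\cdot\cZ(x)$, so
\begin{equation}\label{eq:degsum}
\sum_{x\in V}C\cdot\cZ(x)=(qh)^{m+1}+c_1(U^+)(qh)^m=q^m(\deg U^+-q\deg U)=q^md'.
\end{equation}
Each $\Lambda_0/\Lambda$ has $q^m$ elements. By \eqref{eq:degexc} and \eqref{eq:degsum}, we get $\sum_{x\in V}\phi_C(x)=q^m(d'-d)/2$ and $\phi_C(0)=(d-d')/2$.
\end{proof}

\subsection{Relations among primitive intersection numbers}
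For an integral lattice $M\subset\bV$ of rank $n-1$, put
\[
\phi_M(x)=\sum_{L\,:\,L\cap M_F=M}\Pint(L)\,1_L(x),\qquad x\in\bV\setminus M_F,
\]
where $L$ runs over lattices of rank $n$. We call $M$ \emph{vertical} if $t(M)\ge2$, or if $n=2$, $\epsilon=1$ and $t(M)=1$.

\begin{lemma}\label{lem:vertical}
If $M$ is vertical, then $\phi_M$ is a linear combination of functions $\phi_C$, with $C\subset\cZ(\Lambda)_\red$ for vertex lattices $\Lambda\supset M$.
\end{lemma}

\begin{proof}
Let $L^\flat$ and $M'$ range over the finitely many integral lattices in $M_F$ containing $M$. Define cycles $\fz'(M')$ by $\fz(L^\flat)=\sum_{M'\supset L^\flat}\fz'(M')$. We also have $\Int^\circ(L^\flat+\la x\ra)=\sum_{M'\supset L^\flat}\phi_{M'}(x)$. So \eqref{eq:intcirc} gives $\phi_M(x)=\fz'(M)\cdot\cZ^\circ(x)$.

A horizontal component $\Gamma$ has coefficient one in $\fz(L^\flat)$ if $L^\flat\subset M_\Gamma$, and zero otherwise. It therefore occurs in $\fz'(M)$ only if $M=M_\Gamma$. By Lemma \ref{lem:structure}(3), $\overline M$ is then a hyperplane in the nondegenerate space $\overline{I_n^{-\epsilon}}$. This forces $t(M)\le1$. When $n=2$ and $\epsilon=1$ that space is anisotropic, which forces $t(M)=0$. So for vertical $M$, the cycle $\fz'(M)$ lies in $\cZ(M)_\red$. Now apply Lemma \ref{lem:structure}(1).
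\end{proof}

\begin{corollary}\label{cor:R1}
Let $M$ be vertical, and let $0\neq x\perp M$ with $\val(x)\ge1$. Then
\[
\sum_{u\in M_F/M}\Pint(M+\la u+x\ra)=0 .
\]
\end{corollary}

\begin{proof}
Let $\mathrm{pr}$ be the orthogonal projection onto $Fx$. For $0\ne y\in Fx$ we have
\[
\sum_{u\in M_F/M}\phi_M(u+y)=\sum_{L\cap M_F=M,\ y\in\mathrm{pr}(L)}\Pint(L),
\]
and both sums are finite. The sum in the statement is the difference of the values at $y=x$ and $y=\pi^{-1}x$.

By Lemma \ref{lem:vertical}, it suffices to show that this difference vanishes with $\phi_C$ in place of $\phi_M$. The function $y\mapsto\sum_u\phi_C(u+y)$ is invariant under $\mathrm{pr}(\Lambda)=(\Lambda^\sharp\cap Fx)^\sharp$. Since $Q(\Lambda^\sharp)\subset O_{F_0}$, this lattice contains every $y\in Fx$ with $\val(y)\ge0$. In particular it contains $x$ and $\pi^{-1}x$.
\end{proof}

For the second relation we choose $M$ so that a single vertex lattice serves for all the curves.

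\begin{corollary}\label{cor:R2}
Let $A$ be a unimodular lattice with $A_F$ anisotropic, of rank $1$ or $2$. Let $N\subset A$ be a sublattice of corank one, and let $v\in A\setminus N_F$. Then for $m\ge1$,
\[
\Pint(H_1^m\oplus N)=(1-q^m)\,\Pint\bigl(H_1^{m-1}\oplus(N+\la\pi v\ra)\bigr).
\]
\end{corollary}

\begin{proof}
Take $\Lambda=H_1^m\oplus A$, $\bV=\Lambda_F$, and the vertical lattice $M=H_1^m\oplus N$. By anisotropy, $A$ contains all vectors of $A_F$ of integral norm. So every vector of integral norm that pairs integrally with $H_1^m$ lies in $\Lambda^\sharp=\pi^{-1}H_1^m\oplus A$.

In particular, any vertex lattice $\Lambda'\supset M$ has $\Lambda'^\sharp\subset\Lambda^\sharp$, and hence $\cZ(\Lambda')\subset\cZ(\Lambda)$. By Lemma \ref{lem:vertical} and Theorem \ref{thm:curve}, $\phi_M$ comes from a function on $\Lambda^\sharp/\Lambda$ satisfying \eqref{eq:euler}.

Likewise, every integral $L\supset M$ lies in $\Lambda^\sharp$. If $L\cap M_F=M$ and $L$ strictly contains $M+\la x\ra$, then $x\in M+\pi L$. Hence
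\[
\phi_M(x)=\Pint(M+\la x\ra)\qquad\text{for }x\notin M_F,\ x\notin M+\pi\Lambda^\sharp .
\]

We now evaluate $\phi_M$ on each class. Represent the zero class by $x_0\in A$ with $x_0\perp N$ and $\val(x_0)=0$. Then $x_0\notin M+\pi\Lambda^\sharp$, and the value is $\Pint(M\oplus\la x_0\ra)=\Pint(M)$ by Proposition \ref{prop:cancel}.

The group $\mathrm{Sp}_{2m}(O_{F_0})$ acts on $H_1^m$ by isometries, and transitively on the nonzero classes. So a nonzero class has a representative $x=\pi^{-1}e+v$, where $H_1^m=\la e,f\ra\oplus H_1^{m-1}$ with $e,f$ isotropic and $(e,f)=\pi$. Then
\[
M+\la x\ra=H_1^{m-1}\oplus\bigl(\la x,f\ra+N+\la\pi v\ra\bigr).
\]
The plane $\la x,f\ra$ is unimodular. The map $y\mapsto y-(y,x)f$ is an isometry from $N+\la\pi v\ra$ onto the orthogonal complement of this plane in the second summand. By Proposition \ref{prop:cancel}, the value on each nonzero class is $\Pint(H_1^{m-1}\oplus(N+\la\pi v\ra))$. There are $q^{2m}-1$ such classes. Substitute in \eqref{eq:euler} and divide by $1+q^m$.
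\end{proof}

\section{Local densities: the analytic side}\label{sec:analytic}

We prove the following formula, and then show that $w$ satisfies the relation of Corollary \ref{cor:R1} when $M$ has full type.

\begin{theorem}\label{thm:den}
For $L\subset\bV$ of rank $n$, we have $\pDen(L)+\frac{(-1)^n}2\nu(L)=\sum_{L'\supset L}w(L')$.
\end{theorem}

\subsection{Representations by unimodular lattices}
Write $\mathrm O(U,U')$ for the set of injective isometries between quadratic spaces over $\kappa$. We recall its cardinality from \cite[\S1.3]{Ki} and \cite[Lemma 3.2.1]{LZ2}. Put $\beta=\eta(\bV)q^{-n/2}$. If $L'\subset \bV$ is integral of rank $n$ and type $t$, and $Y=q^{-k}$, then
\begin{equation}\label{eq:count}
\bigl|\mathrm O(\overline{L'},\overline{I_{n+2k}^{-\epsilon}})\bigr|
=q^{2kn+\frac{n(n-1)}2}(1+\beta Y)\bigl(1-\eta(L'_+)q^{t/2}Y\bigr)\prod_{-t/2<l<n/2}(1-q^{-2l}Y^2).
\end{equation}
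The orthogonal group of $\overline{I_n^{\pm\epsilon}}$ has order
\begin{equation}\label{eq:order}
o_\pm=2q^{\frac{n(n-1)}2}(1\mp\beta)\prod_{0<l<n/2}(1-q^{-2l}).
\end{equation}

\begin{lemma}\label{lem:unimodular}
We have $\Den(I_n^{\pm\epsilon},I_n^{\pm\epsilon})=o_\pm$ and $\Den(I_n^\epsilon,L)=o_+\nu(L)$. There is a polynomial $S_L(Y)$ with $S_L(q^{-k})=\Den(I_{n+2k}^{-\epsilon},L)$, and
\[
-S_L'(1)=o_-\sum_{L'\supset L}w(L').
\]
\end{lemma}

\begin{proof}
Let $I$ be unimodular of rank $m\ge n$. Call $\mathbf x\in I^n$ primitive if it is linearly independent modulo $\pi$. For primitive $\mathbf x$ and $i\ge1$, adding an element of $\pi^iI^n$ to $\mathbf x$ changes $T(\mathbf x)$ modulo $\pi^{i+1}$ by $\pi^i(E+(-1)^i\,{}^tE)$, with $E\in M_n(\kappa)$ uniformly distributed. These are all the hermitian matrices divisible by $\pi^i$, taken modulo $\pi^{i+1}$.

So the Gram matrices of $\mathbf x+\pi I^n$, a set of volume $q^{-mn}$, are uniformly distributed in $T(\mathbf x)+\pi_0\cH^\vee$. The primitive tuples thus contribute $q^{n^2-mn}|\mathrm O(\overline L,\overline I)|$ to $\Den(I,L)$ if $L$ is integral, and zero otherwise.

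Sort all tuples according to the preimage $L'$ of $I$ under the associated map $L_F\to I_F$. Passing from $L'$ to $L$ scales the measure on tuples by $[L':L]^{-m}$, and the measure on Gram matrices by $[L':L]^{-n}$. Hence
\[
\Den(I,L)=\sum_{L\subset L'\subset L'^\sharp}\bigl(q^n[L':L]\bigr)^{n-m}\,|\mathrm O(\overline{L'},\overline I)| .
\]
The case $m=n$ gives the first two assertions.

For $I=I_{n+2k}^{-\epsilon}$, insert \eqref{eq:count}. Each term is a polynomial in $Y$. It has the factor $1-Y$ if $t=0$, and the factor $1-Y^2$ (from $l=0$) if $t>0$. Differentiating that factor at $Y=1$ and comparing with \eqref{eq:order} and \eqref{eq:w}, we find that the term has derivative $-o_-w(L')$.
\end{proof}

\subsection{Gauss integrals and interpolation}
Fix a character $\psi$ of $F_0$ with conductor $O_{F_0}$. Let $f$ be a $\mathrm{GL}_n(O_F)$-invariant function on hermitian matrices modulo $\cH$. Put
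\[
W(f)=\sum_{B\in\pi_0^{-d}\cH/\cH}f(B)\,\psi(-\tr BT),\qquad d\gg0 .
\]
The sum depends only on the $\mathrm{GL}_n(O_F)$-orbit of $T$, which contains some $T+\pi_0^{d_0}\cH^\vee$. Averaging over this coset shows that the sum is independent of $d\ge d_0$, with $d_0$ independent of $f$. By orthogonality of characters,
\[
\Den(M,L)=W(G_M),\qquad G_M(B)=\int_{M^n}\psi(\tr BT(\mathbf x))\,d\mathbf x .
\]
Clearly $G_{M\oplus M'}=G_MG_{M'}$.

Let $a(B)$ be the length of $(BO_F^n+O_F^n)/O_F^n$, and put $b(B)=a(\pi B)$. Then $r=a-b$ counts the nonintegral elementary divisors of $B$, so $0\le r\le n$.

\begin{lemma}\label{lem:gauss}
We have $G_H=q^{-a}$, $G_{I_2^+}=q^{-b}$ and $G_{I_n^{-\epsilon}}=(-1)^rG_{I_n^\epsilon}$.
\end{lemma}

\begin{proof}
For $H$, the integrand is $\psi(\tr_{F/F_0}(\pi^{-1}\,{}^t\bar yBx))$ with $x,y\in O_F^n$. Integrating over $y$ leaves the volume of $\{x:Bx\in O_F^n\}$, which is $q^{-a}$. The lattice $I_2^+$ has Gram matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so the same computation applies with $\pi B$ in place of $B$.

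For the last formula, let $G_1$ be the Gauss integral of a unimodular line, and let $\delta\in O_{F_0}^\times$ be a nonsquare. It suffices to show that $G_1(\delta B)=(-1)^{r(B)}G_1(B)$. We may take $B$ nonsingular. Both sides are multiplicative in orthogonal blocks of $B$, so we consider a single block.

A plane $H_i$ is isometric to its multiple by $\delta$, and has $r\in\{0,2\}$. For a block of size one, $G_1$ has the form $\gamma(c)\gamma(-\pi_0c)$, where $c\in F_0$ is a unit multiple of the block and $\gamma(c)=\int_{O_{F_0}}\psi(cx^2)\,dx$. By the classical evaluation of Gauss sums, $\gamma(\delta c)=-\gamma(c)$ if $c$ has negative odd valuation, and $\gamma(\delta c)=\gamma(c)$ otherwise. So exactly one of the two factors changes sign if $c\notin O_{F_0}$, and neither does if $c\in O_{F_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:den}]
Put $G=G_{I_n^\epsilon}$ and $R_L(z)=W(z^rG)$. This is a polynomial of degree at most $n$. By Lemma \ref{lem:gauss},
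\[
\Den(I_n^{-\epsilon},L,Y^2)=W\bigl(Y^a(-1)^rG\bigr),\qquad S_L(Y)=W\bigl(Y^b(-1)^rG\bigr).
\]
Differentiating at $Y=1$ and using $a=b+r$, we obtain
\begin{equation}\label{eq:derivative}
o_-\Den'(L)=-S_L'(1)+R_L'(-1).
\end{equation}

Replacing $j$ summands $I_2^+$ of $I_n^{\pm\epsilon}$ by $H$ multiplies the Gauss integral by $q^{-jr}$. Hence
\[
R_L(\pm q^{-j})=\Den(H^j\oplus I_{n-2j}^{\pm\epsilon},L)
\]
whenever the lattice on the right exists. This gives the value of $R_L$ at exactly $n+1$ points: the points $\pm q^{-j}$ with $0\le j<n/2$, and also $\beta=\epsilon q^{-n/2}$ if $n$ is even. At a negative point the value is zero, because the lattice and $L$ span nonisometric spaces. At a positive point $q^{-j}$ the value is $\Den(\Lambda_{2j}^\sharp,L)$.

Let $p_j$ be the Lagrange basis polynomial of the point $q^{-j}$; it does not depend on $L$. Then
\[
R_L'(-1)=\sum_{j=0}^{t_{\max}/2}p_j'(-1)\,\Den(\Lambda_{2j}^\sharp,L).
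\]
We only need the coefficient with $j=0$. We have
\[
p_0(z)=\frac{z+1}2\prod_{0<j<n/2}\frac{z^2-q^{-2j}}{1-q^{-2j}}\cdot
\begin{cases}1&n\text{ odd},\\ (z-\beta)/(1-\beta)&n\text{ even}.\end{cases}
\]
By \eqref{eq:order}, $p_0'(-1)=\frac12(-1)^{n-1}o_-/o_+$. So \eqref{eq:derivative} and Lemma \ref{lem:unimodular} give
\[
\Den'(L)-\sum_{j=1}^{t_{\max}/2}\frac{p_j'(-1)}{o_-}\,\Den(\Lambda_{2j}^\sharp,L)=\sum_{L'\supset L}w(L')-\frac{(-1)^n}2\nu(L).
\]
The right side vanishes on nonintegral lattices, in particular on $\Lambda_{2i}^\sharp$ for $i\ge1$. By the uniqueness in \eqref{eq:system}, the left side is $\pDen(L)$.
\end{proof}

\subsection{A relation among the weights}

\begin{proposition}\label{prop:wR1}
Let $M\subset\bV$ be vertical and of full type, and let $0\ne x\perp M$ with $\val(x)\ge1$. Then
\[
\sum_{u\in M_F/M}w(M+\la u+x\ra)=0 .
\]
\end{proposition}

\begin{proof}
The form $Q$ induces a map $\pi M^\sharp/M\to F_0/\pi_0O_{F_0}$. For $c\in\kappa$, let $\mu(c)$ be the size of the fiber over $c$. We first show that
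\begin{equation}\label{eq:mu}
\sum_{c\in\kappa}\mu(c)=q\mu(0)\quad(n\text{ even}),\qquad\qquad\sum_{c\in\kappa^\times}\chi(c)\mu(c)=0\quad(n\text{ odd}).
\end{equation}
Choose a maximal full type lattice $M'$ with $M\subset M'\subset M_F$. By maximality, $M'=H_1^s\oplus\pi A$ with $A$ unimodular and $\overline A$ anisotropic. Then $\pi M'^\sharp/M'=\overline A$.

Split $\pi M^\sharp$ into cosets $u+M'$. For $y\in M'$ we have
\[
Q(u+y)\equiv Q(u)+\tr_{F/F_0}(u,y)\pmod{\pi_0}.
\]
If $u\in\pi M'^\sharp$, this is constant on the coset. Otherwise the last term is a nonzero $O_{F_0}$-linear map to $F_0/\pi_0O_{F_0}$. Its image contains $\kappa$, so the coset represents all $c\in\kappa$ equally often. Hence
\[
\mu(c)=\text{constant}+[M':M]\cdot\#\{u\in\overline A:Q(u)=c\}.
\]
If $n$ is even, then $\overline A$ is a line. If $n$ is odd, then $\overline A$ is zero or an anisotropic plane, and so it represents all $c\ne0$ equally often. This proves \eqref{eq:mu}.

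The lattice $L_u=M+\la u+x\ra$ is integral exactly when $u\in M^\sharp$ and $Q(u)\in O_{F_0}$. Multiplication by $\pi$ identifies these classes $u$ with the classes in $\pi M^\sharp/\pi M$ of norm in $\pi_0O_{F_0}$. So there are $q^{n-1}\mu(0)$ of them. Since $\overline M$ is a totally isotropic hyperplane of $\overline{L_u}$, they fall into three cases.
\begin{enumerate}
\item[(a)] If $u\notin\pi M^\sharp$, then $L_u=I_2^+\oplus (L_u)_+$ has type $n-2$, and $\chi((L_u)_+)=\epsilon$. Call its weight $w_0$.
\item[(b)] If $u\in\pi M^\sharp$ and $Q(u)\equiv c\ne0$, then $L_u$ has type $n-1$. Moreover $\chi((L_u)_+)=\pm\chi(c)$, with a sign independent of $u$.
\item[(c)] If $u\in\pi M^\sharp$ and $Q(u)\equiv0$, then $L_u$ has type $n$.
\end{enumerate}

If $n=2m+1$, the three weights are $w_0$, $(1\mp\chi(c)q^m)w_0$ and $(1-q^{2m})w_0$. The total is
\[
w_0\Bigl(q^{2m}\mu(0)\mp q^m\sum_{c\ne0}\chi(c)\mu(c)-q^{2m}\mu(0)\Bigr)=0 .
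\]
If $n=2m$, they are $w_0$, $(1+\epsilon q^{m-1})w_0$ and $(1-\epsilon q^m)(1+\epsilon q^{m-1})w_0$. This includes $n=2$, where $\epsilon=1$ and $w_0=\frac12$. The total is
\[
w_0\mu(0)\Bigl(q^{2m-1}-q+(q-\epsilon q^m)(1+\epsilon q^{m-1})\Bigr)=0 .\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

By Theorem \ref{thm:den}, the following statement implies \eqref{eq:both}, and hence Theorem \ref{thm:main}.

\begin{theorem}
For every integral lattice $L$ of rank $n\ge1$, we have $\Pint(L)=w(L)$.
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=1$, (F3) gives $\Int^\circ(\la x\ra)=\val(x)+\frac12$. So $\Pint(\la x\ra)$ is $\frac12$ if $\val(x)=0$ and $1$ if $\val(x)>0$, as required.

Let $n\ge2$. A lattice that is not of full type has a unimodular line as a summand, and Proposition \ref{prop:cancel} applies. It remains to treat lattices of full type.

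\smallskip\noindent\emph{Step 1: $L\cong H_1^m$.} Apply Corollary \ref{cor:R2} with $A=\la v\ra$ and $N=0$. By the induction hypothesis,
\[
\Pint(H_1^m)=(1-q^m)\,w(H_1^{m-1}\oplus\la\pi v\ra)=(1-q^m)\prod_{0<l<m}(1-q^{2l})=w(H_1^m).
\]

\smallskip\noindent\emph{Step 2: $n=2$ and $\epsilon=-1$.} Let $A$ be the unimodular lattice of the anisotropic plane $L_F$. Since $L\subset\pi A$, we can write $L=\la y,\pi v\ra$ with $v\in A$ and $\val(y)\ge1$. Corollary \ref{cor:R2} gives
\[
\Pint(H_1\oplus\la y\ra)=(1-q)\Pint(L).
\]
Now apply Corollary \ref{cor:R1} with $M=H_1$ and $x=y$. The class $u=0$ gives $H_1\oplus\la y\ra$. The other $q^2-1$ classes in $M^\sharp/M$ give lattices of type one. These have $\Pint=1$, by Proposition \ref{prop:cancel} and the case $n=1$. Hence $\Pint(H_1\oplus\la y\ra)=1-q^2$, and $\Pint(L)=1+q=w(L)$.

\smallskip\noindent\emph{Step 3: the remaining lattices.} We may now assume that $n\ge3$ or $\epsilon=1$. Then every full type lattice of rank $n-1$ in $\bV=L_F$ is vertical.

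Put $g=\Pint-w$, and suppose that $g$ is not identically zero on the lattices of rank $n$ in $\bV$. Among the lattices with $g\ne0$ and a given valuation of the determinant, choose $L$ whose largest exponent $a$ is maximal. Then $L$ has full type, and $a\ge2$ by Step 1.

Choose a summand of $L$ of exponent $a$, and a primitive vector $z$ in its dual with $\val(z)=-\lfloor a/2\rfloor$. For a line, take a generator. For $H_a$, take $e+\pi f$, where $e,f$ is a standard basis of $H_a^\sharp\cong H_{-a}$. Put
\[
M=L\cap z^\perp,\qquad x=z/Q(z),\qquad L_u=M+\la u+x\ra\quad(u\in M_F/M).
\]
Then $\val(x)=\lfloor a/2\rfloor\ge1$. Since $(L,z)=O_F$, the lattice $L$ is one of the $L_u$. By Corollary \ref{cor:R1} and Proposition \ref{prop:wR1},
\begin{equation}\label{eq:final}
\sum_ug(L_u)=0 .
\end{equation}
We show that $g(L_u)\ne0$ implies $L_u\cong L$. Then \eqref{eq:final} says that a positive multiple of $g(L)$ vanishes, which is a contradiction.

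Suppose that $g(L_u)\ne0$. All the $L_u$ have the same determinant, so the maximality of $a$ gives $(L_u^\sharp,L_u^\sharp)\subset\pi^{-a}O_F$. We also have $z\in L_u^\sharp$. Note that
\begin{equation}\label{eq:splitoff}
(z,L_u^\sharp)\subset Q(z)O_F\quad\Longrightarrow\quad L_u=M\oplus\la x\ra,
\end{equation}
because $\la z\ra$ is then a summand of $L_u^\sharp$.

If $a$ is even, the hypothesis of \eqref{eq:splitoff} holds for $L_u$ and for $L$. So $L_u=L$.

If $a$ is odd, write $L=L_1\oplus H_a$, where $H_a$ is the chosen summand. Then $M=L_1\oplus\la y\ra$, and comparing determinants shows that $\la y\ra$ has exponent $a+1$. Since $L_u$ has no summand of exponent $a+1$, the hypothesis of \eqref{eq:splitoff} fails. So there is $z'\in L_u^\sharp$ with $(z,z')=\pi^{-a}$. The plane $\la z,z'\ra$ is isometric to $H_{-a}$ and is a summand of $L_u^\sharp$.

It follows that $L_u\cong L_1'\oplus H_a$ and, as before, $M=L_1'\oplus\la y'\ra$ with $\la y'\ra$ of exponent $a+1$. Both $L_1$ and $L_1'$ are the part of exponent at most $a$ in a Jordan decomposition of $M$. They are therefore isometric, and $L_u\cong L$.
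\end{proof}

\begin{remark}
Step 1 needs more than translation invariance. For $n=2m$, let $f(L)$ be the number of lattices $\Lambda\cong H_1^m$ containing $L$. This nonzero function vanishes unless $L$ has full type, and $x\mapsto f(L^\flat+\la x\ra)$ is a finite sum of characteristic functions of vertex lattices. It is \eqref{eq:euler} that excludes an error term proportional to $f$.

For comparison, the descent in \cite[Lemma 9.6]{HLSY} passes to the span of the first $n-1$ vectors of a normal basis. That span is degenerate when the last block is a plane $H_a$, so such lattices appear to need a separate argument there. Step 1 and the odd case of Step 3 provide one.
\end{remark}

\end{document}
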